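\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\slo}[1]{|\partial #1|}
\newcommand{\clD}[1]{\overline{D(#1)}}
\newcommand{\EVI}{{\rm EVI}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Stability of metric gradient flows]{Stability of metric gradient flows\\
without compactness or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a sequence of gradient flows
on a complete metric space, in the sense of evolution variational
inequalities, to converge to the gradient flow of a given lower semicontinuous
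functional. The existence of the limit flow is part of the conclusion. No
compactness, convexity, or $\Gamma$-liminf inequality is assumed. This settles
the stability problem of Muratori and Savar\'e with no structural hypothesis on
the limit. We also obtain a sharp estimate when the condition fails, a
characterization of closed invariant sets, and an Attouch theorem in Hadamard
spaces.
\end{abstract}

\maketitle

\section{Introduction}

Evolution variational inequalities provide the strongest of the usual notions
of gradient flow in a metric space $(X,d)$ \cite{AGS,MS1}. Given an energy
$\phi:X\to(-\infty,\infty]$ and $\lambda\in\R$, one asks a trajectory $u$ to
satisfy
\begin{equation}\label{eq:evi0}
 \frac12\frac{\rm d}{{\rm d}t}d^2(u(t),y)+\frac\lambda2d^2(u(t),y)
 \le\phi(y)-\phi(u(t))\qquad\forall y\in X.
\end{equation}
Convex gradient flows in Hilbert and Hadamard spaces, many diffusion equations
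in Wasserstein spaces, and the heat flow on ${\rm RCD}$ spaces are of this type
\cite{AGS,RCD,Brezis,Mayer}.

A basic question is how these flows behave when the energy varies. In Hilbert
spaces the answer is classical and is phrased in terms of Mosco convergence, or
of graph convergence of subdifferentials \cite{Attouch,BP}. Neither notion is
available in a general metric space. Muratori \& Savar\'e \cite{MS2} formulate
the \emph{stability problem} as follows. Suppose that the functionals $\phi_n$
generate flows in the sense of \eqref{eq:evi0} and $\Gamma$-converge to $\phi$.
When does $\phi$ generate a flow, and when do the flows converge to it?

They single out the condition
\begin{equation}\label{eq:MS}
 \Gamma\text{-}\limsup_{n\to\infty}\slo{\phi_n}\le\slo\phi
\end{equation}
on the metric slopes, and prove that it is equivalent to convergence if the
limit flow is known to exist \cite[Thm.~4.1]{MS2}. To obtain existence they
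require more of the limit: either $\phi$ is approximately $\lambda$-convex or
has a geodesic domain \cite[Thm.~4.6]{MS2}, or curves satisfying the
energy-dissipation inequality for $\phi$ are already known to exist
\cite[Thm.~4.11]{MS2}. Without compactness, convexity need not pass to the
limit (see Subsection \ref{sec:ex}), and the standard construction of such
curves does not apply.

We show here that none of these additional hypotheses is needed. In every
complete metric space, \eqref{eq:MS} is equivalent to existence of the limit
flow together with convergence. Even $\Gamma$-convergence can be dispensed
with. It is enough to approximate each point of finite slope with converging
energies and asymptotically no larger slopes.

Let us describe the argument for $\lambda=0$. It is based on the one-step
energy-dissipation functional
\begin{equation}\label{eq:G}
 G_\phi(\tau,z,y):=\phi(y)-\phi(z)+\frac{d^2(z,y)}{2\tau}
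 +\frac\tau2\slo\phi^2(z).
\end{equation}
First, at a point $z$ of finite slope there are arbitrarily short steps with
$G_\phi=o(\tau)$. This follows from the definition of the slope and holds for
any $\phi$. Secondly, $G_\phi$ involves only two points, so that its smallness
is inherited by $G_{\phi_n}$. Thirdly, $G_{\phi_n}$ is an a-posteriori error
bound for the flow $S^n$ of $\phi_n$, namely,
$$d^2(S^n_\tau z,y)\le2\tau\,G_{\phi_n}(\tau,z,y).$$
For large $n$ all the flows hence follow the same step, up to an error
$o(\tau)$. We have no lower bound on the admissible $\tau$, but Ekeland's
principle allows us to chain the steps up to any final time. The approximating
trajectories turn out to be a Cauchy sequence.

The same argument measures the failure of convergence: an excess $\kappa^2$ in
the squared slopes lets the trajectories escape with speed at most $\kappa$,
and this is optimal. In the opposite direction, we prove that for
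$\lambda\ge0$ the convergence of the flows alone determines a limit energy and
forces the convergence of the energies, up to additive constants.

Section \ref{sec:prel} recalls what we need on metric gradient flows. The
results are stated, illustrated, and compared with the literature in Section
\ref{sec:main}, and proved in Sections \ref{sec:p1}--\ref{sec:p3}. Sections
\ref{sec:inv} and \ref{sec:had} contain applications to invariant sets and to
Hadamard spaces.

\section{Preliminaries}\label{sec:prel}

Throughout, $(X,d)$ is a complete metric space, $\lambda\in\R$, and
$$\mu:=\max\{0,-\lambda\},\qquad E(t):=\int_0^te^{\lambda s}\dd s.$$
Let $\psi:X\to(-\infty,\infty]$ be proper and lower semicontinuous, with domain
$D(\psi)=\{\psi<\infty\}$. Its \emph{slope} \cite{AGS,DMT} at $x\in D(\psi)$ is
$$\slo\psi(x):=\limsup_{y\to x}\frac{(\psi(x)-\psi(y))^+}{d(x,y)},$$
with value $0$ if $x$ is isolated. We set $\slo\psi=\infty$ outside $D(\psi)$
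and $D(\slo\psi)=\{\slo\psi<\infty\}$. The \emph{Moreau--Yosida envelope} of
$\psi$ is $\psi_\tau(x):=\inf_y\{\psi(y)+d^2(x,y)/(2\tau)\}$.

\begin{definition}[$\EVI_\lambda$ flow]
We say that $\psi$ \emph{generates the $\EVI_\lambda$ flow}
$S_t:\clD\psi\to\clD\psi$, $t\ge0$, if for all $x\in\clD\psi$ the curve
$u(t)=S_tx$ is continuous, $u(0)=x$, $u(t)\in D(\psi)$ for $t>0$, and
\begin{equation}\label{eq:evi}
 \frac{d^2(u(t),y)-d^2(u(s),y)}2
 +\int_s^t\Big(\psi(u(r))+\frac\lambda2d^2(u(r),y)\Big)\dd r\le(t-s)\psi(y)
\end{equation}
for all $0\le s\le t$ and $y\in D(\psi)$.
\end{definition}

The following properties hold with no further assumption on $X$ or $\psi$, see
\cite[Sec.~3]{MS1}.

\begin{proposition}
An $\EVI_\lambda$ flow is a semigroup and
\begin{equation}\label{eq:contr}
 d(S_tx,S_ty)\le e^{-\lambda t}d(x,y).
\end{equation}
Along $u(t)=S_tx$, the map $t\mapsto e^{\lambda t}\slo\psi(u(t))$ is
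nonincreasing on $[0,\infty)$, and for $0\le s<t$ one has
\begin{gather}
 d(u(s),u(t))\le\int_s^t\slo\psi(u)\dd r,\qquad
 \psi(u(s))=\psi(u(t))+\int_s^t\slo\psi^2(u)\dd r,\label{eq:ede}\\
 E(t)\,\slo\psi(u(t))\le d(x,u(t)).\label{eq:reg}
\end{gather}
Moreover, for all $x\in D(\slo\psi)$ and $y\in X$,
\begin{equation}\label{eq:glob}
 \psi(y)\ge\psi(x)-\slo\psi(x)\,d(x,y)+\frac\lambda2d^2(x,y).
\end{equation}
\end{proposition}

Here, \eqref{eq:reg} is the a priori estimate of \cite[Thm.~3.5]{MS1} with test
point $u(t)$. We record two consequences. If $L=\slo\psi(x)<\infty$ and
$0\le r\le t$, then
\begin{equation}\label{eq:lip}
\begin{gathered}
 \slo\psi(u(r))\le e^{\mu t}L,\qquad d(x,u(r))\le re^{\mu t}L,\\
 0\le\psi(x)-\psi(u(r))\le re^{2\mu t}L^2.
\end{gathered}
\end{equation}
Also, \eqref{eq:glob} shows that $\slo\psi$ is lower semicontinuous. Together
with the monotonicity of $e^{\lambda t}\slo\psi(u(t))$ and \eqref{eq:ede}, this
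gives
\begin{equation}\label{eq:right}
 \slo\psi^2(x)=\lim_{t\downarrow0}\slo\psi^2(S_tx)
 =\lim_{t\downarrow0}\frac{\psi(x)-\psi(S_tx)}t\qquad\forall x\in D(\psi).
\end{equation}

We use \emph{Ekeland's principle} \cite{Ekeland} in this form. Let $F$ be lower
semicontinuous and bounded below on a complete metric space, $F(a)<\infty$, and
$\varepsilon>0$. Then there is $b$ with $F(b)+\varepsilon d(a,b)\le F(a)$ and
$F(b)<F(c)+\varepsilon d(b,c)$ for all $c\ne b$. The next lemma is a standard
consequence and does not require a flow.

\begin{lemma}\label{lem:dense}
Let $\psi$ be proper and lower semicontinuous. Every $y\in D(\psi)$ is the
limit of points $y_k\in D(\slo\psi)$ with
$$\psi(y_k)\le\psi(y),\qquad\psi(y_k)\to\psi(y),\qquad
\slo\psi(y_k)\,d(y_k,y)\to0.$$
\end{lemma}

\begin{proof}
Apply Ekeland's principle with $a=y$ and $\varepsilon=k$ on a closed ball
around $y$ where $\psi\ge\psi(y)-1$. We get
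$\psi(y_k)+k\,d(y_k,y)\le\psi(y)$, so that $y_k\to y$. For large $k$ the point
$y_k$ lies in the open ball, whence $\slo\psi(y_k)\le k$. Lower semicontinuity
gives $\psi(y_k)\to\psi(y)$, and then $k\,d(y_k,y)\to0$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Assumptions}
The functionals $\phi_n,\phi:X\to(-\infty,\infty]$ are always proper and lower
semicontinuous, and we assume that
\begin{equation}\label{eq:ass}
 \text{each $\phi_n$ generates an $\EVI_\lambda$ flow $S^n$.}
\end{equation}
Since \eqref{eq:evi} involves only the closure of the domain, this setting
includes functionals defined on different spaces, isometrically embedded in $X$.

A sequence $x_n\to x$ is called \emph{admissible} if $x_n\in\clD{\phi_n}$ for
all $n$, and \emph{regular} if $\sup_n\slo{\phi_n}(x_n)<\infty$. The only link
between $\phi_n$ and $\phi$ is the following condition, where $\kappa\ge0$:
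\begin{equation}\tag{R$_\kappa$}\label{eq:R}
\boxed{\begin{gathered}
 \text{every $z\in D(\slo\phi)$ is the limit of a regular sequence $z_n$ with}\\
 \phi_n(z_n)\to\phi(z),\qquad
 \limsup_{n\to\infty}\slo{\phi_n}^2(z_n)\le\slo\phi^2(z)+\kappa^2.
\end{gathered}}
\end{equation}
We call such a sequence a \emph{recovery sequence} for $z$.

Assume \eqref{eq:R}. The set of $x$ with $\dist(x,D(\phi_n))\to0$ is closed and
contains $D(\slo\phi)$. By Lemma \ref{lem:dense}, every $x\in\clD\phi$ is
therefore the limit of an admissible sequence. Passing to the limit in
\eqref{eq:glob} along recovery sequences, we also find
$$\phi(y)\ge\phi(z)-(\slo\phi(z)+\kappa)\,d(z,y)+\frac\lambda2d^2(z,y)$$
for $z,y\in D(\slo\phi)$, and by Lemma \ref{lem:dense} for all $y\in X$. In
particular, $\phi$ is bounded below on bounded sets.

\subsection{Stability results}
Our first result bounds the asymptotic radius of the approximating
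trajectories.

\begin{theorem}[Escape estimate]\label{thm:1}
Assume \eqref{eq:ass} and \eqref{eq:R}. For all $x\in\clD\phi$, all admissible
$x_n\to x$, and all $T>0$,
\begin{equation}\label{eq:escape}
 \inf_{z\in D(\phi)}\limsup_{n\to\infty}d(S^n_Tx_n,z)
 \le\kappa\int_0^Te^{-\lambda s}\dd s.
\end{equation}
If $\phi$ generates an $\EVI_\lambda$ flow $S$, the bound holds with $z=S_Tx$.
\end{theorem}

The case $\kappa=0$ leads to the solution of the stability problem.

\begin{theorem}[Existence of the limit flow]\label{thm:2}
Under \eqref{eq:ass}, the following are equivalent.
\begin{enumerate}
\item[(i)] Condition $({\rm R}_0)$ holds.
\item[(ii)] The functional $\phi$ generates an $\EVI_\lambda$ flow $S$, every
 $x\in\clD\phi$ is the limit of an admissible sequence, and for all such
 sequences
 $$S^n_tx_n\to S_tx\quad\text{and}\quad\phi_n(S^n_tx_n)\to\phi(S_tx)
 \qquad\forall t>0.$$
\end{enumerate}
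In this case the trajectories converge locally uniformly on $[0,\infty)$. If
$\phi_n$ $\Gamma$-converges to $\phi$, then {\rm(i)} is equivalent to
\eqref{eq:MS}, and the convergence of the energies can be omitted from
{\rm(ii)}.
\end{theorem}

The classical criterion in terms of envelopes thus holds in every complete
metric space, with no condition on $\phi$.

\begin{corollary}\label{cor:MY}
Assume \eqref{eq:ass}. Suppose that for each $z\in D(\slo\phi)$ one has
$(\phi_n)_\tau(z)\to\phi_\tau(z)\in\R$ for all sufficiently small $\tau>0$.
Then Theorem {\rm\ref{thm:2}(ii)} holds.
\end{corollary}

In the last result no limit functional is given in advance.

\begin{theorem}[Limits of flows]\label{thm:3}
Assume \eqref{eq:ass} with $\lambda\ge0$. Let $K\subset X$ be nonempty and
closed, and let the maps $S_t:K\to K$ satisfy $S_tx\to x=S_0x$ as
$t\downarrow0$. Suppose that every $x\in K$ is the limit of an admissible
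sequence with $S^n_tx_n\to S_tx$ for all $t>0$. Then $S$ is the $\EVI_\lambda$
flow of a proper lower semicontinuous $\phi$ with $\clD\phi=K$, which is unique
up to an additive constant. Moreover, there are $c_n\in\R$ such that
$\phi_n-c_n$ and $\phi$ satisfy $({\rm R}_0)$.
\end{theorem}

\subsection{Three examples}\label{sec:ex}
Estimate \eqref{eq:escape} is optimal for all $\lambda$, $\kappa$, and $T$. In
$X=\ell^2$, with canonical basis $(e_n)$, take
$$\phi(x)=\frac\lambda2|x|^2,\qquad\phi_n(x)=\phi(x)+\kappa\langle e_n,x\rangle.$$
Then $\slo{\phi_n}^2(x)=|\lambda x+\kappa e_n|^2\to\slo\phi^2(x)+\kappa^2$, so
that \eqref{eq:R} holds. Since $S^n_T0=-\kappa e_n\int_0^Te^{-\lambda s}\dd s$,
we have equality in \eqref{eq:escape}.

Next, the convexity hypotheses of \cite[Thm.~4.6]{MS2} do not follow from the
remaining ones, even if $X$ is geodesic and all $\phi_n$ are geodesically
convex. Let $\Theta$ be the metric graph with two vertices $a,b$, joined by
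countably many unit edges $I_n$, and let $X=\Theta\times\R$ with the Euclidean
product metric. Set $\phi_n(p,s)=s^2/2$ on the flat strip $I_n\times\R$ and
$\phi_n=\infty$ elsewhere. These functionals generate $\EVI_0$ flows. Their
$\Gamma$-limit is $s^2/2$ on $\{a,b\}\times\R$ and $\infty$ elsewhere, and
\eqref{eq:MS} holds. However, the limit domain contains no approximate
midpoints of $(a,0)$ and $(b,0)$.

Finally, Theorem \ref{thm:3} needs the restriction on $\lambda$. On
$X=\{0,1\}\subset\R$, let $\lambda<0$, $\phi_n(0)=0$, and
$\phi_n(1)=(-1)^n\lambda/2$. Each $\phi_n$ generates the $\EVI_\lambda$ flow
$S^n_t={\rm id}$, but $\phi_n-c_n$ does not converge for any choice of $c_n$.

\subsection{Literature}
Under compactness assumptions, stability of $\EVI_\lambda$ flows follows by
passing to the limit in \eqref{eq:evi}, see \cite{AGS} and
\cite[Secs.~5.4--5.5]{MS2}. The method of Sandier \& Serfaty \cite{SS} does not
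need \eqref{eq:evi}, but starts from converging trajectories and from lower
bounds on slopes and velocities.

The closest work is \cite{MS2}, to which the slope condition is due. Under
$\Gamma$-convergence, the implication (ii)$\Rightarrow$(i) of Theorem
\ref{thm:2} and the passage from envelopes to slopes in Corollary \ref{cor:MY}
are contained in \cite[Thms.~4.1 and 3.1]{MS2}. We include their short proofs.
The main new point is the implication (i)$\Rightarrow$(ii) for an arbitrary
$\phi$.

One-step versions of De Giorgi's energy-dissipation functional are used in
\cite{JST,Stefanelli} to define time discretizations and to test the
convergence of arbitrary discrete trajectories a posteriori. There, the slope
is evaluated at the new point and convergence rests on compactness. Our Lemma
\ref{lem:one} is a variant of the short-time expansion in
\cite[Thm.~3.5]{MS1}.

The continuation argument in Subsection \ref{sec:cont} is modeled on the
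flow-invariance theorem of Brezis \& Browder \cite{BB}. That theorem requires a
tangency condition at all points of a closed set. We have tangency only on
$D(\slo\phi)$, which is not closed, and make up for this by adding a small
multiple of the energy to the error.

\section{The escape estimate}\label{sec:p1}

In this section we prove Theorem \ref{thm:1}. If $x_n\to x$ and $x_n'\to x'$
are admissible, \eqref{eq:contr} gives
\begin{equation}\label{eq:two}
 \limsup_{n\to\infty}d(S^n_Tx_n,S^n_Tx_n')\le e^{-\lambda T}d(x,x').
\end{equation}
By Lemma \ref{lem:dense}, it is hence enough to treat $x\in D(\slo\phi)$ and a
recovery sequence $x_n$. Set $u_n(t)=S^n_tx_n$ and
$$\rho(t,z):=\limsup_{n\to\infty}d(u_n(t),z),\qquad
\sigma(t,z):=e^{\lambda t}\rho(t,z)-\kappa E(t).$$
By \eqref{eq:ede} and \eqref{eq:lip}, the curves $u_n$ are equi-Lipschitz on
bounded intervals. Thus $\rho$ and $\sigma$ are continuous on
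$[0,\infty)\times X$. Moreover, $\rho(0,x)=0$ and
$$|\rho(t,z)-\rho(t,z')|\le d(z,z')\le\rho(t,z)+\rho(t,z').$$

\subsection{One step}
We begin with the a-posteriori bound in terms of \eqref{eq:G}.

\begin{lemma}\label{lem:one}
Let $\psi$ generate an $\EVI_\lambda$ flow $S$, and let
$L=\slo\psi(z)<\infty$, $y\in D(\psi)$, and $\tau>0$. Then
$$d^2(S_\tau z,y)\le2\tau G_\psi(\tau,z,y)+\tau^2L^2(e^{2\mu\tau}-1)
+\mu\tau\big(d(z,y)+\tau e^{\mu\tau}L\big)^2.$$
\end{lemma}

\begin{proof}
By \eqref{eq:evi} on $[0,\tau]$, the left-hand side is at most
$$d^2(z,y)+2\tau(\psi(y)-\psi(z))+2\int_0^\tau(\psi(z)-\psi(S_rz))\dd r
+\mu\int_0^\tau d^2(S_rz,y)\dd r.$$
By \eqref{eq:lip}, the last two terms are bounded by $\tau^2e^{2\mu\tau}L^2$
and $\mu\tau(d(z,y)+\tau e^{\mu\tau}L)^2$, respectively.
\end{proof}

\begin{lemma}\label{lem:step}
Let $z,y_k\in D(\slo\phi)$ and $0<\tau_k\to0$ be such that
\begin{equation}\label{eq:good}
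 d(z,y_k)=O(\tau_k),\qquad G_\phi(\tau_k,z,y_k)\le o(\tau_k).
\end{equation}
Then $\sigma(t+\tau_k,y_k)\le\sigma(t,z)+o(\tau_k)$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $z_n$ and $y_{k,n}$ be recovery sequences for $z$ and $y_k$. For fixed $k$,
$$\limsup_{n\to\infty}G_{\phi_n}(\tau_k,z_n,y_{k,n})
\le G_\phi(\tau_k,z,y_k)+\frac{\tau_k}2\kappa^2.$$
Apply Lemma \ref{lem:one} to $\phi_n$ and let $n\to\infty$. As the slopes
$\slo{\phi_n}(z_n)$ are bounded, we obtain
$$\limsup_{n\to\infty}d^2(S^n_{\tau_k}z_n,y_k)
\le2\tau_kG_\phi(\tau_k,z,y_k)+\kappa^2\tau_k^2+O(\tau_k^3)
\le\tau_k^2(\kappa^2+o(1)).$$
Since $u_n(t+\tau_k)=S^n_{\tau_k}u_n(t)$, the triangle inequality and
\eqref{eq:contr} yield
$$\rho(t+\tau_k,y_k)\le e^{-\lambda\tau_k}\rho(t,z)+\kappa\tau_k+o(\tau_k).$$
It remains to multiply by $e^{\lambda(t+\tau_k)}$ and to use
$\tau_ke^{\lambda(t+\tau_k)}=E(t+\tau_k)-E(t)+o(\tau_k)$.
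\end{proof}

Such steps exist for any lower semicontinuous functional.

\begin{lemma}\label{lem:exist}
Let $\ell=\slo\phi(z)<\infty$. There are $0<\tau_k\to0$ and
$y_k\in D(\slo\phi)$ with $\phi(y_k)\le\phi(z)$ and
$$d(z,y_k)=\ell\tau_k,\qquad\phi(z)-\phi(y_k)=\ell^2\tau_k+o(\tau_k).$$
In particular, \eqref{eq:good} holds.
\end{lemma}

\begin{proof}
If $\ell=0$, take $y_k=z$. Otherwise, choose $w_k\to z$ with $w_k\ne z$ and
$(\phi(z)-\phi(w_k))/d(z,w_k)\to\ell$. Lemma \ref{lem:dense} provides
$y_k\in D(\slo\phi)$ with $\phi(y_k)\le\phi(w_k)$ and
$d(y_k,w_k)\le d(z,w_k)/(k+1)$. The quotients $(\phi(z)-\phi(y_k))/d(z,y_k)$
have lower limit at least $\ell$. By the definition of the slope, they converge
to $\ell$. Discard finitely many terms and set $\tau_k=d(z,y_k)/\ell$.
\end{proof}

\subsection{Continuation}\label{sec:cont}
Let $\Lambda$ be a common Lipschitz constant of the $u_n$ on $[0,T]$, and let
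$B$ be the closed ball with center $x$ and radius
$$R:=\Lambda T+e^{\mu T}(\kappa E(T)+1)+1.$$
The number $M:=\phi(x)-\inf_B\phi$ is finite. For $0<\eta\le1/(T+M)$ define
$$A:=\big\{(t,z)\in[0,T]\times B:\
\sigma(t,z)\le\eta\,\big(t+\phi(x)-\phi(z)\big)\big\}.$$
This set contains $(0,x)$. It is closed, because $\sigma$ is continuous and
$\phi$ is lower semicontinuous. If $(t,z)\in A$, then $z\in D(\phi)$ and
$\sigma(t,z)\le\eta(T+M)\le1$. Consequently,
\begin{equation}\label{eq:inside}
 d(x,z)\le\rho(t,x)+\rho(t,z)\le\Lambda T+e^{\mu T}(\kappa E(T)+1)=R-1.
\end{equation}

Endow $A$ with the complete metric $|t-t'|+d(z,z')$ and apply Ekeland's
principle to $(t,z)\mapsto\phi(z)-t$ with $\varepsilon=1/2$. We find
$(t,z)\in A$ such that every other $(t',z')\in A$ satisfies
\begin{equation}\label{eq:max}
 t'-t+\phi(z)-\phi(z')<\frac12\big(|t'-t|+d(z,z')\big).
\end{equation}

We first check that $\ell:=\slo\phi(z)$ is finite. If not, there is $y$ with
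$0<d(z,y)\le1$ and
$$\phi(z)-\phi(y)\ge\max\{1,e^{\lambda t}/\eta\}\,d(z,y).$$
Then $y\in B$ by \eqref{eq:inside}, and
$$\sigma(t,y)\le\sigma(t,z)+e^{\lambda t}d(z,y)
\le\eta\big(t+\phi(x)-\phi(y)\big).$$
Hence $(t,y)\in A$, and this point violates \eqref{eq:max}.

We now check that $t=T$. Suppose that $t<T$ and take $\tau_k,y_k$ from Lemma
\ref{lem:exist}. For large $k$ we have $t+\tau_k\le T$ and $y_k\in B$. By Lemma
\ref{lem:step} and $\phi(y_k)\le\phi(z)$, we also have
$$\sigma(t+\tau_k,y_k)\le\sigma(t,z)+\eta\tau_k
\le\eta\big(t+\tau_k+\phi(x)-\phi(y_k)\big).$$
Thus $(t+\tau_k,y_k)\in A$. Insert this point in \eqref{eq:max}, divide by
$\tau_k$, and let $k\to\infty$. We get $1+\ell^2\le(1+\ell)/2$, which is false
for every real $\ell$.

\subsection{Conclusion of the proof}
For every small $\eta>0$ we have found $z_\eta\in D(\phi)$ with
$(T,z_\eta)\in A$. In particular,
$$\rho(T,z_\eta)\le e^{-\lambda T}\big(\kappa E(T)+\eta(T+M)\big).$$
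Since $M$ is independent of $\eta$ and
$e^{-\lambda T}E(T)=\int_0^Te^{-\lambda s}\dd s$, estimate \eqref{eq:escape}
follows. If $\kappa=0$, then $\sigma\ge0$, and the definition of $A$ gives the
additional information
\begin{equation}\label{eq:extra}
 \phi(z_\eta)\le\phi(x)+T,\qquad\rho(T,z_\eta)\to0\quad\text{as }\eta\to0.
\end{equation}

Finally, suppose that $\phi$ generates an $\EVI_\lambda$ flow $S$. By
\eqref{eq:ede}, \eqref{eq:lip}, and \eqref{eq:right}, the points $z=S_tx$ and
$y_k=S_{\tau_k}z$ have finite slope and satisfy \eqref{eq:good} for every
sequence $\tau_k\downarrow0$. Lemma \ref{lem:step} shows that the continuous
function $t\mapsto\sigma(t,S_tx)$ has nonpositive upper right Dini derivative
everywhere. Hence $\sigma(T,S_Tx)\le\sigma(0,x)=0$, which is the last assertion
of Theorem \ref{thm:1}. \qed

\section{Existence of the limit flow}\label{sec:p2}

We now prove Theorem \ref{thm:2} and Corollary \ref{cor:MY}.

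\subsection{Two lemmas}
The first lemma takes the place of $\Gamma$-convergence.

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:ass} and $({\rm R}_0)$. If $w_n\to w$ is regular and
$w\in D(\phi)$, then $\phi_n(w_n)\to\phi(w)$.
\end{lemma}

\begin{proof}
Let $L=\sup_n\slo{\phi_n}(w_n)$. Take $y_k\to w$ as in Lemma \ref{lem:dense},
set $r_k=d(y_k,w)$, and let $y_{k,n}$ be a recovery sequence for $y_k$. Apply
\eqref{eq:glob} for $\phi_n$ to the points $y_{k,n}$ and $w_n$, in both orders.
This gives
\begin{align*}
 \phi(y_k)-\slo\phi(y_k)r_k+\frac\lambda2r_k^2
 &\le\liminf_{n\to\infty}\phi_n(w_n)\\
 &\le\limsup_{n\to\infty}\phi_n(w_n)\le\phi(y_k)+Lr_k-\frac\lambda2r_k^2.
\end{align*}
Both bounds tend to $\phi(w)$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\phi$ be bounded below on bounded sets. Let $D_0\subset D(\phi)$ be such
that each $y\in D(\phi)$ is a limit of points $y_k\in D_0$ with
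$\phi(y_k)\to\phi(y)$. Let $S_t:\clD\phi\to\clD\phi$ satisfy $S_0={\rm id}$ and
\eqref{eq:contr}. Suppose that for $x\in D_0$ the curve $t\mapsto S_tx$ is
continuous, has nonincreasing energy, and fulfills \eqref{eq:evi} with
$\psi=\phi$ for all $y\in D_0$. Then $S$ is the $\EVI_\lambda$ flow of $\phi$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:evi} extends to all $y\in D(\phi)$ by approximation. Given
$x\in\clD\phi$, take $x^j\in D_0$ with $x^j\to x$. By \eqref{eq:contr},
$S_tx^j\to S_tx$ locally uniformly in $t$. The limit curve is therefore
continuous, and it satisfies \eqref{eq:evi} by lower semicontinuity and Fatou's
lemma. Finally, $t\phi(S_tx^j)\le\int_0^t\phi(S_rx^j)\dd r$, and the integral
is bounded above uniformly in $j$ by \eqref{eq:evi}. Thus $S_tx\in D(\phi)$ for
$t>0$.
\end{proof}

\subsection{Sufficiency}
Assume (i), and let $x_n\to x\in\clD\phi$ be admissible. By Theorem
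\ref{thm:1}, for every $t>0$ and $\varepsilon>0$ the points $S^n_tx_n$
eventually lie in one ball of radius $\varepsilon$ centered in $D(\phi)$. They
form a Cauchy sequence, and we define
$$S_tx:=\lim_{n\to\infty}S^n_tx_n\in\clD\phi.$$
By \eqref{eq:two}, the limit is independent of the admissible sequence and $S$
satisfies \eqref{eq:contr}.

Let now $x\in D(\slo\phi)$ and let $x_n$ be a recovery sequence. The curves
$t\mapsto S^n_tx_n$ are locally equi-Lipschitz, so they converge locally
uniformly to a continuous curve. By \eqref{eq:contr} and density, the
convergence is then locally uniform for all admissible sequences with limit in
$\clD\phi$.

From \eqref{eq:extra} and lower semicontinuity we get
$\phi(S_tx)\le\phi(x)+t<\infty$. The sequence $S^n_tx_n$ is regular by
\eqref{eq:lip}, and Lemma \ref{lem:energy} gives
$$\phi_n(S^n_tx_n)\to\phi(S_tx)\qquad\forall t\ge0.$$
These functions of $t$ are nonincreasing and, by \eqref{eq:lip}, locally
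uniformly bounded. We can hence pass to the limit in \eqref{eq:evi} for
$\phi_n$, tested with a recovery sequence for any $y\in D(\slo\phi)$. Lemma
\ref{lem:ext} with $D_0=D(\slo\phi)$ shows that $S$ is the $\EVI_\lambda$ flow
of $\phi$.

For a general admissible $x_n\to x\in\clD\phi$ and $t>0$, the sequence
$S^n_tx_n$ is regular by \eqref{eq:reg}, and $S_tx\in D(\phi)$. Its energies
converge by Lemma \ref{lem:energy}. This proves (ii).

\subsection{Necessity}
Assume (ii). Let $z\in D(\slo\phi)$, let $x_n\to z$ be admissible, and fix
$t>0$. By \eqref{eq:ede} and \eqref{eq:lip},
\begin{align*}
 te^{-2\mu t}\slo{\phi_n}^2(S^n_{2t}x_n)
 &\le\phi_n(S^n_tx_n)-\phi_n(S^n_{2t}x_n)\\
 &\to\phi(S_tz)-\phi(S_{2t}z)\le te^{4\mu t}\slo\phi^2(z).
\end{align*}
As $t\downarrow0$, we have $S_{2t}z\to z$ and $\phi(S_{2t}z)\to\phi(z)$. If
$t_n\downarrow0$ slowly enough, $z_n=S^n_{2t_n}x_n$ is therefore a recovery
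sequence with $\kappa=0$.

\subsection{The case of $\Gamma$-convergence}
Suppose that $\phi_n$ $\Gamma$-converges to $\phi$, and let $w_n\to w$ be
regular. Choose $w_n'\to w$ with $\phi_n(w_n')\to\phi(w)$. By \eqref{eq:glob}
we have $\phi_n(w_n)\le\phi_n(w_n')+o(1)$. Together with the $\Gamma$-liminf
inequality, this gives $\phi_n(w_n)\to\phi(w)$. The convergence of the energies
is thus automatic in $({\rm R}_0)$, which reduces to \eqref{eq:MS}. By
\eqref{eq:reg}, it is automatic in (ii) as well. Theorem \ref{thm:2} is proved.
\qed

\subsection{Convergence of the envelopes}
To prove Corollary \ref{cor:MY} we check $({\rm R}_0)$. Fix $z$ with
$\ell=\slo\phi(z)<\infty$, and write $f(\tau)=\phi_\tau(z)$ and
$f_n(\tau)=(\phi_n)_\tau(z)$. The function $f$ is nonincreasing,
$f\le\phi(z)$, and
$$\limsup_{\tau\downarrow0}\frac{\phi(z)-f(\tau)}\tau=\frac{\ell^2}2$$
by \cite[Lem.~3.1.5]{AGS}, see also \cite[Prop.~2.5]{MS2}. Since
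$-\int_0^\tau f'\le\phi(z)-f(\tau)$, there are points of differentiability
$\tau_k\downarrow0$ with $-2f'(\tau_k)\le\ell^2+1/k$.

Fix a small $\tau=\tau_k$. For large $n$, Ekeland's principle provides
$w_n=w_{k,n}$ with
$$f_n(\tau)\le\phi_n(w_n)+\frac{d^2(z,w_n)}{2\tau}\le f_n(\tau)+\frac1n,\qquad
\slo{\phi_n}(w_n)\le\frac{d(z,w_n)}\tau+\frac1n.$$
Using $w_n$ as a competitor for $f_n(s)$, with $s>\tau$, we get
$$\frac{s-\tau}{2s\tau}\,d^2(z,w_n)\le f_n(\tau)-f_n(s)+\frac1n.$$
Let $n\to\infty$ and then $s\downarrow\tau$. It follows that
$\limsup_nd^2(z,w_n)/\tau^2\le\ell^2+1/k$, and so
$$\limsup_{n\to\infty}\slo{\phi_n}^2(w_n)\le\ell^2+\frac1k,\qquad
\limsup_{n\to\infty}|\phi_n(w_n)-f(\tau)|\le\frac\tau2(\ell^2+1).$$
As $f(\tau_k)\to\phi(z)$, a diagonal choice $w_{k(n),n}$ is a recovery
sequence with $\kappa=0$. \qed

\section{Limits of flows}\label{sec:p3}

This section contains the proof of Theorem \ref{thm:3}. By \eqref{eq:contr}, we
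have $S^n_tx_n\to S_tx$ for every admissible $x_n\to x\in K$, and $S$ satisfies
\eqref{eq:contr}. Let $K_0$ be the set of points of $K$ that are limits of
regular sequences. By \eqref{eq:reg}, $S_tK\subset K_0$ for $t>0$. Hence $K_0$
is dense in $K$.

Fix regular sequences $z_n\to z$ and $w_n\to w$, with $z,w\in K_0$ and slopes
bounded by $L$. By \eqref{eq:glob}, the numbers
$a_n:=\phi_n(z_n)-\phi_n(w_n)$ satisfy
\begin{equation}\label{eq:an}
 |a_n|\le L\,d(z_n,w_n).
\end{equation}
The main task is to show that $a_n$ converges. We write
$\osc a_n=\limsup a_n-\liminf a_n$, and set $u_n(t)=S^n_tz_n$ and
$v_n(t)=S^n_tw_n$. Given $T>0$ and an integer $N\ge1$, let $\delta=T/N$ and
$t_i=i\delta$.

\subsection{The energy along one trajectory}
Since $\lambda\ge0$, the function $s_n(t)=\slo{\phi_n}(u_n(t))$ is
nonincreasing and $E(\delta)\ge\delta$. From \eqref{eq:ede} and \eqref{eq:reg}
we obtain
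$$\delta s_n(t_i)\le d(u_n(t_{i-1}),u_n(t_i))\le\delta s_n(t_{i-1}).$$
The two quantities
$$b_n(T):=\phi_n(z_n)-\phi_n(u_n(T))=\int_0^Ts_n^2\dd r
\quad\text{and}\quad\frac1\delta\sum_{i=1}^Nd^2(u_n(t_{i-1}),u_n(t_i))$$
thus lie between $\delta\sum_is_n^2(t_i)$ and $\delta\sum_is_n^2(t_{i-1})$, and
differ by at most $\delta L^2$. The second one converges as $n\to\infty$.
Therefore $\osc b_n(T)\le2\delta L^2$ for every $N$, and $b_n(T)$ converges. The
same holds for $\tilde b_n(T):=\phi_n(w_n)-\phi_n(v_n(T))$. Both take values in
$[0,L^2T]$.

\subsection{Comparison of two trajectories}
Define
\begin{align*}
 I_n&:=\int_0^T\big(\phi_n(v_n)-\phi_n(u_n)\big)\dd r
 =-Ta_n+\int_0^T(b_n-\tilde b_n)\dd r,\\
 P_n&:=\frac12\sum_{i=1}^N\Big(d^2(u_n(t_i),v_n(t_{i-1}))
 -d^2(u_n(t_{i-1}),v_n(t_{i-1}))\Big),\\
 Q_n&:=\frac12\sum_{i=1}^N\Big(d^2(u_n(t_i),v_n(t_i))
 -d^2(u_n(t_i),v_n(t_{i-1}))\Big).
\end{align*}
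On $[t_{i-1},t_i]$, use \eqref{eq:evi} for $u_n$ with $y=v_n(t_{i-1})$, and for
$v_n$ with $y=u_n(t_i)$. For $r$ in this interval we have
$\phi_n(v_n(t_{i-1}))\le\phi_n(v_n(r))+\delta L^2$ and
$\phi_n(u_n(t_i))\le\phi_n(u_n(r))$. Summing over $i$, we find
$$P_n\le I_n+T\delta L^2,\qquad Q_n\le-I_n.$$
The sum $P_n+Q_n$ telescopes and is at least $-d^2(z_n,w_n)/2$. Hence
$$P_n-T\delta L^2\le I_n\le P_n+\frac12d^2(z_n,w_n).$$
Since $P_n$ converges for every $N$, we deduce that $\osc I_n\le d^2(z,w)/2$.
On the other hand, $\osc I_n=T\osc a_n$ by the previous subsection and
dominated convergence. Letting $T\to\infty$ shows that $a_n$ converges.

\subsection{Conclusion of the proof}
Fix a regular sequence $o_n$ with limit in $K_0$, and set $c_n=\phi_n(o_n)$.
For $z\in K_0$ define
$$f(z):=\lim_{n\to\infty}\big(\phi_n(z_n)-c_n\big),$$
where $z_n\to z$ is regular. By \eqref{eq:an}, the limit does not depend on the
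sequence. Set $f=\infty$ outside $K_0$, and let $\phi$ be the lower
semicontinuous envelope of $f$. By \eqref{eq:glob}, for each $z\in K_0$ there
is $L_z$ with $f\ge f(z)-L_zd(z,\cdot)$ on $X$. It follows that $\phi$ is
bounded below on bounded sets, $\phi=f$ on $K_0$, and $\clD\phi=K$.

If $x_n\to x\in K_0$ is regular, so is $S^n_tx_n$, and therefore
$\phi_n(S^n_tx_n)-c_n\to\phi(S_tx)$ for all $t\ge0$. By \eqref{eq:lip}, the
curves are locally equi-Lipschitz and these energies are locally uniformly
bounded. We can thus pass to the limit in \eqref{eq:evi} for test points in
$K_0$. By Lemma \ref{lem:ext} with $D_0=K_0$, the family $S$ is the
$\EVI_\lambda$ flow of $\phi$. For any admissible $x_n\to x\in K$ and $t>0$,
the sequence $S^n_tx_n$ is regular by \eqref{eq:reg}. Hence Theorem
\ref{thm:2}(ii) holds for $\phi_n-c_n$, and $({\rm R}_0)$ follows.

As for uniqueness, let $\phi$ and $\phi'$ both generate $S$ on $K$, and apply
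the above to the sequence $\phi,\phi',\phi,\phi',\dots$ For $t>0$, the constant
sequence $S_tx$ is regular. The convergence of $a_n$ then says that
$\phi-\phi'$ is constant on $\bigcup_{t>0}S_tK$. By \eqref{eq:ede} we have
$\phi(S_tx)\to\phi(x)$ and $\phi'(S_tx)\to\phi'(x)$ as $t\downarrow0$, for all
$x\in K$. The two functionals hence differ by a constant. \qed

\section{Application to invariant sets}\label{sec:inv}

Since \eqref{eq:R} contains no lower bound, Theorem \ref{thm:1} is informative
even for a constant sequence $\phi_n$. It characterizes the invariance of a
closed set, convex or not, by a condition that mentions neither the flow nor a
projection onto the set.

\begin{proposition}
Let $\psi$ generate an $\EVI_\lambda$ flow $S$. Let $K$ be nonempty and closed,
with $K\cap D(\psi)$ dense in $K$, and let $\psi_K=\psi$ on $K$ and
$\psi_K=\infty$ elsewhere. If $\slo\psi^2\le\slo{\psi_K}^2+\kappa^2$ on $K$,
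then
$$\dist(S_tx,K)\le e^{-\lambda t}\dist(x,K)+\kappa\int_0^te^{-\lambda s}\dd s
\qquad\forall x\in\clD\psi,\ t\ge0.$$
Moreover, $S_tK\subset K$ for all $t\ge0$ if and only if
$\slo{\psi_K}=\slo\psi$ on $K$.
\end{proposition}

\begin{proof}
The functionals $\phi_n=\psi$ and $\phi=\psi_K$ satisfy \eqref{eq:R} with
constant recovery sequences, and $\clD\phi=K$. Theorem \ref{thm:1} gives the
estimate for $x\in K$, and \eqref{eq:contr} extends it to all $x\in\clD\psi$.
For $\kappa=0$ we obtain invariance. Conversely, if $K$ is invariant, the
restriction of $S$ to $K$ is the $\EVI_\lambda$ flow of $\psi_K$. The two
slopes then agree on $K\cap D(\psi)$ by \eqref{eq:right}, and both are infinite
on the rest of $K$.
\end{proof}

The proposition applies, for instance, to the Wasserstein gradient flows over
infinite-dimensional Hilbert spaces in \cite[Ch.~11]{AGS} and to the entropy on
${\rm RCD}$ spaces \cite{RCD}.

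\section{Application in Hadamard spaces}\label{sec:had}

Let $X$ be a Hadamard space, that is, a complete ${\rm CAT}(0)$ space. We
recall the following facts from \cite[Chs.~3--4]{AGS} and
\cite{BacakBook,Mayer}. Every proper, geodesically convex, lower semicontinuous
$\psi$ generates an $\EVI_0$ flow. The infimum defining $\psi_\tau(x)$ is
attained at a unique point $J_\tau x$. The \emph{resolvent} $J_\tau$ is
nonexpansive, $J_\tau x\to x$ as $\tau\downarrow0$ for $x\in\clD\psi$, and
\begin{gather}
 \slo\psi(J_\tau x)\le\frac{d(x,J_\tau x)}\tau,\qquad
 d\big(S_tx,(J_{t/m})^mx\big)\le\frac tm\slo\psi(x),\label{eq:h1}\\
 d^2(J_\tau x,y)+d^2(J_\tau x,x)+2\tau\psi(J_\tau x)\le d^2(x,y)+2\tau\psi(y).
 \label{eq:h2}
\end{gather}

Mosco convergence is defined as in Hilbert spaces, with weak convergence
understood in terms of asymptotic centers. It implies the pointwise convergence
of envelopes, resolvents, and flows \cite{Bacak,KS}. In turn, it follows from
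the pointwise convergence of all envelopes \cite{BMS}. A converse starting from
the resolvents is obtained in \cite{Berdellima} under additional conditions.
Theorem \ref{thm:3} gives the full equivalence known from Hilbert spaces
\cite{Attouch}.

\begin{proposition}
Let $\phi_n,\phi$ be proper, geodesically convex, and lower semicontinuous on a
Hadamard space. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $c_n\in\R$, the functionals $\phi_n-c_n$ Mosco converge to
 $\phi$.
\item[(b)] For some $c_n\in\R$, $(\phi_n)_\tau(x)-c_n\to\phi_\tau(x)$ for all
 $x\in X$ and $\tau>0$.
\item[(c)] $J^n_\tau x\to J_\tau x$ for all $x\in X$ and $\tau>0$.
\end{enumerate}
If $D(\phi)$ is dense, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] Every $x\in\clD\phi$ is the limit of an admissible sequence with
 $S^n_tx_n\to S_tx$ for all $t>0$.
\end{enumerate}
\end{proposition}

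\begin{proof}
The quoted results give (b)$\Leftrightarrow$(a)$\Rightarrow$(c). Also, (c)
implies (d), whether or not $D(\phi)$ is dense. Indeed, $J^n_sx\to J_sx$ is
regular by \eqref{eq:h1}, and the iterated resolvents converge by
nonexpansiveness. The error bound in \eqref{eq:h1} then gives
$S^n_tJ^n_sx\to S_tJ_sx$. The points $J_sx$ are dense in $\clD\phi$, and (d)
follows from \eqref{eq:contr}.

It remains to prove (b) under (d), assuming in addition either (c) or the
density of $D(\phi)$. By Theorem \ref{thm:3}, including its uniqueness part, we
may subtract constants from $\phi_n$ so that both assertions of Theorem
\ref{thm:2} hold. Fix $x$ and $\tau$. A recovery sequence for $J_\tau x$ and
\eqref{eq:glob} show that, for some constant $C$,
\begin{equation}\label{eq:h3}
 \limsup_{n\to\infty}(\phi_n)_\tau(x)\le\phi_\tau(x),\qquad
 \phi_n\ge-C(1+d(x,\cdot)).
\end{equation}
The points $y_n=J^n_\tau x$ and their energies are therefore bounded. Pass to a
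subsequence along which $(\phi_n)_\tau(x)$ tends to its lower limit and
$\phi_n(y_n)\to a\in\R$, and set
$$g(z):=\limsup_{n\to\infty}d^2(z,y_n).$$
The function $g$ is continuous and inherits the uniform convexity of the
squared distance. It has a minimizer $p$, and $g(z)\ge g(p)+d^2(z,p)$ for all
$z$.

We claim that $p\in\clD\phi$. This is clear if $D(\phi)$ is dense. Under (c),
write \eqref{eq:h2} for $\phi_n$ at $p$, with step $s$ and $y=y_n$. Taking the
upper limit and using $g(J_sp)\ge g(p)$ and \eqref{eq:h3}, we get
$$d^2(J_sp,p)\le2s\big(a+C+Cd(x,J_sp)\big).$$
Hence $J_sp\to p$ as $s\downarrow0$, which proves the claim.

Let $p_n\to p$ be admissible. By \eqref{eq:evi} and the monotonicity of the
energy,
$$d^2(S^n_tp_n,y_n)+2t\phi_n(S^n_tp_n)\le d^2(p_n,y_n)+2t\phi_n(y_n).$$
In the limit, $g(S_tp)+2t\phi(S_tp)\le g(p)+2ta$. Thus $\phi(S_tp)\le a$ for all
$t>0$, and $\phi(p)\le a$. We conclude that
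$$\liminf_{n\to\infty}(\phi_n)_\tau(x)=a+\frac{g(x)}{2\tau}
\ge\phi(p)+\frac{d^2(x,p)}{2\tau}\ge\phi_\tau(x).$$
Together with \eqref{eq:h3}, this is (b).
\end{proof}

The density assumption cannot be dropped, even in $\ell^2$. Let $\phi_n$ be the
indicator function of the line $\R(e_1+e_n)$, $n\ge2$, and let $\phi$ be that
of $\{0\}$. Then (d) holds, whereas $J^n_\tau e_1=(e_1+e_n)/2$ does not
converge.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, 2nd ed.,
Birkh\"auser, Basel, 2008.

\bibitem{RCD} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Metric measure spaces with
Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014),
1405--1490.

\bibitem{Attouch} H.~Attouch, \emph{Variational convergence for functions and
operators}, Pitman, Boston, 1984.

\bibitem{BacakBook} M.~Ba\v c\'ak, \emph{Convex analysis and optimization in
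Hadamard spaces}, De Gruyter, Berlin, 2014.

\bibitem{Bacak} M.~Ba\v c\'ak, Convergence of nonlinear semigroups under
nonpositive curvature, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3929--3953.

\bibitem{BMS} M.~Ba\v c\'ak, M.~Montag, G.~Steidl, Convergence of functions and
their Moreau envelopes on Hadamard spaces, \emph{J. Approx. Theory} 224 (2017),
1--12.

\bibitem{Berdellima} A.~B\"erd\"ellima, On a theorem about Mosco convergence in
Hadamard spaces, preprint, 2020.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland,
Amsterdam, 1973.

\bibitem{BB} H.~Brezis, F.~E.~Browder, A general principle on ordered sets in
nonlinear functional analysis, \emph{Adv. Math.} 21 (1976), 355--364.

\bibitem{BP} H.~Brezis, A.~Pazy, Convergence and approximation of semigroups of
nonlinear operators in Banach spaces, \emph{J. Funct. Anal.} 9 (1972), 63--74.

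\bibitem{DMT} E.~De Giorgi, A.~Marino, M.~Tosques, Problemi di evoluzione in
spazi metrici e curve di massima pendenza, \emph{Atti Accad. Naz. Lincei Rend.
Cl. Sci. Fis. Mat. Natur. (8)} 68 (1980), 180--187.

\bibitem{Ekeland} I.~Ekeland, On the variational principle, \emph{J. Math.
Anal. Appl.} 47 (1974), 324--353.

\bibitem{JST} A.~J\"ungel, U.~Stefanelli, L.~Trussardi, Two
structure-preserving time discretizations for gradient flows, \emph{Appl. Math.
Optim.} 80 (2019), 733--764.

\bibitem{KS} K.~Kuwae, T.~Shioya, Variational convergence over metric spaces,
\emph{Trans. Amer. Math. Soc.} 360 (2008), 35--75.

\bibitem{Mayer} U.~F.~Mayer, Gradient flows on nonpositively curved metric
spaces and harmonic maps, \emph{Comm. Anal. Geom.} 6 (1998), 199--253.

\bibitem{MS1} M.~Muratori, G.~Savar\'e, Gradient flows and Evolution
Variational Inequalities in metric spaces. I: Structural properties, \emph{J.
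Funct. Anal.} 278 (2020), 108347.

\bibitem{MS2} M.~Muratori, G.~Savar\'e, Gradient flows and Evolution
Variational Inequalities in metric spaces. II: Variational convergence,
arXiv:2612.15092, 2026.

\bibitem{SS} E.~Sandier, S.~Serfaty, Gamma-convergence of gradient flows with
applications to Ginzburg--Landau, \emph{Comm. Pure Appl. Math.} 57 (2004),
1627--1672.

\bibitem{Stefanelli} U.~Stefanelli, A new minimizing-movements scheme for
curves of maximal slope, arXiv:2103.00846, 2021.

\end{thebibliography}

\end{document}
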